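\documentclass[preprint,10pt,aps]{revtex4-2}

\usepackage{bm}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{braket}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\ii}{\mathrm{i}}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{Query-Optimal Contour Integral-based Quantum Algorithm for Eigenvalue Counts of General Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Eigenvalue densities and stability tests both reduce to counting the eigenvalues inside a contour.
We give a quantum algorithm that performs this count for any $n\times n$ matrix or pencil on a disk or a half-plane, assuming only a bound $\kappa$ on the normalized resolvent along the boundary.
With $O(\kappa T)$ queries to a block-encoding, it estimates the count $m$ to within $2\sqrt{m(n-m)}/T+n/T^2$.
A lower bound shows that the algorithm separates any two given counts with the optimal number of queries, up to a constant factor.
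In particular, Hurwitz stability with margin $\nu$ has query complexity $\Theta(\sqrt n/\nu)$.
This improves the previous upper bound $O(\sqrt n\,\nu^{-2}\log(\sqrt n/\nu))$ and answers a question of Fitzsimmons \emph{et al.}
The algorithm does not construct the spectral projector.
It orthonormalizes the solutions at the quadrature points through one augmented linear system of condition number $O(\kappa)$, and it reads the count from one qubit after a quantum Fourier transform.
It also applies to matrix polynomials.
\end{abstract}

\maketitle

\section{Introduction}
In many eigenvalue problems, the quantity of interest is the number of eigenvalues in a region.
A histogram of such numbers gives the eigenvalue density, and the number in the right half-plane decides whether a linear dynamical system is stable.
Classically, these counts can be estimated by applying a stochastic trace estimator to a numerical contour integral of the resolvent~\cite{Futamura2010}.

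Futamura, Ye, and Sakurai~\cite{Futamura2021} turned this method into a quantum algorithm for Hermitian matrices.
Building on~\cite{HHL2009,Takahira2020}, they solve the systems at all quadrature points together, apply the quantum Fourier transform (QFT), and measure the weight of one Fourier mode.
They do not bound the error or the cost.

To compare later results, let $n$ be the dimension, let $\kappa$ bound the normalized resolvent on the contour, and let $1/T$ be the precision of amplitude estimation~\cite{BHMT2002}.
For Hermitian matrices, polynomial filters~\cite{Gilyen2019,Rall2020} give a count with $O(\kappa T\log T)$ queries to a block-encoding.
Jeffery and Witteveen~\cite{Jeffery2026} removed a logarithm of this kind from ground-state energy estimation by means of transducers~\cite{BJY2024}.

For non-normal matrices, the available approach is to block-encode the spectral projector~\cite{Rodenas2026,Wang2026,DalzellSu2026}.
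In general, one factor of $\kappa$ is spent on inverting the shifted matrices and another on the normalization of the projector.
Dalzell and Su~\cite{DalzellSu2026} reduce the second factor to nearly the norm of the projector under a spectral-set condition.
Under a resolvent bound alone, the best result we know of is due to Fitzsimmons, Serry, Kumari, and Liu~\cite{Fitzsimmons2026}.
Given $\|A\|\le1$ and $\min_{t\in\mathbb R}\sigma_{\min}(A-\ii tI)\ge\nu$, they decide whether the count in the right half-plane is zero with $O(\sqrt n\,\nu^{-2}\log(\sqrt n/\nu))$ queries.
They prove the lower bound $\Omega(\sqrt n/\nu)$ and leave open whether the second factor of $1/\nu$ is necessary.

In this paper, we show that $O(\kappa T)$ queries suffice to count the eigenvalues of an arbitrary matrix or pencil (Theorem~\ref{thm:upper}), and that this is optimal (Theorem~\ref{thm:lower}).
The bound has no logarithmic factor and does not involve eigenvector condition numbers, Jordan blocks, or the norm of the projector.
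It gives $\Theta(\sqrt n/\nu)$ for stability testing.
We keep the quadrature points and the QFT of~\cite{Futamura2021} and make two changes.
First, we prepare the maximally mixed state on the space spanned by the stacked solutions, instead of the solution for a random vector.
Second, we measure the weight of all negative Fourier modes, instead of a single mode.

The main new step is a linear system that produces this mixed state and has condition number only $O(\kappa)$.
Several other ingredients are known.
The splitting into negative and nonnegative modes comes from the index theory of Toeplitz operators~\cite{Gohberg1960} and underlies classical spectral dichotomy methods~\cite{Malyshev1993,Bai1997}.
Our system combines the scaled augmented matrix of least-squares problems~\cite{Bjorck1967} with a Feynman parameter~\cite{Feynman1949}.
The parameter rescales one Fourier block, and a fixed rescaling of this type is the preconditioner in~\cite{DalzellSu2026}.
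We treat the solution as a kernel vector as in~\cite{Dalzell2024}, and we avoid logarithms with transducers~\cite{BJY2024}.

We write $\|\cdot\|$ for the 2-norm, $\|\cdot\|_{\mathrm F}$ for the Frobenius norm, $A^\HH$ for the conjugate transpose, and $\ii$ for the imaginary unit.
A unitary $U$ block-encodes $A$ if $(\bra0\otimes I)U(\ket0\otimes I)=A$.
A query is one use of $U$ or $U^\HH$, possibly controlled.
Gates act on at most two qubits, and algorithms must succeed with probability at least $2/3$.

Section~\ref{sec:formula} expresses the count through a subspace and discretizes it.
Section~\ref{sec:quantum} constructs the algorithm, Section~\ref{sec:lower} proves the lower bounds, and Section~\ref{sec:conclusion} concludes.

\section{Contour Integral-based Subspace Formula for Eigenvalue Counts}
\label{sec:formula}

We consider an $n\times n$ matrix polynomial $F(\zeta)=\sum_{l=0}^dF_l\zeta^l$, $d\ge1$, such that
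\begin{equation}
	\|F(\zeta)\|\le1,\qquad \|F(\zeta)^{-1}\|\le\kappa\qquad(|\zeta|=1)
	\label{eq:promise}
\end{equation}
for a known $\kappa\ge1$.
Let $m$ be the number of zeros of $\det F$ in $|\zeta|<1$, with multiplicity, and let $D:=dn$.

Disks and half-planes both correspond to $d=1$, so that $D=n$.
Let $\|A\|,\|B\|\le1$, and let $\Gamma$ be the circle with center $\gamma$ and radius $\rho$.
The eigenvalues of $A\bm q=\lambda B\bm q$ inside $\Gamma$ are counted by
\begin{equation}
	F(\zeta)=\frac{(\gamma+\rho\zeta)B-A}{\alpha},\qquad \alpha:=1+|\gamma|+\rho,
	\label{eq:disk}
\end{equation}
with $\kappa=\alpha\max_{z\in\Gamma}\|(zB-A)^{-1}\|$.
In the setting of~\cite{Futamura2021}, $A$ is Hermitian, $B=I$, and the target interval is a diameter of $\Gamma$.
Then $\kappa=\alpha/\delta$, where $\delta$ is the distance from the endpoints to the spectrum.

The eigenvalues of $A$ with negative real part are counted by
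\begin{equation}
	F(\zeta)=\frac{(\zeta-1)I-(\zeta+1)A}{4},
	\label{eq:half}
\end{equation}
because an eigenvalue $\lambda\ne1$ gives the zero $\zeta=(1+\lambda)/(1-\lambda)$.
Suppose that $\sigma_{\min}(A-\ii tI)\ge\nu$ for all real $t$, which implies $\nu\le1$, and let $|\zeta|=1$.
If $|\zeta+1|\ge2/3$, then $\sigma_{\min}(4F(\zeta))\ge2\nu/3$, since $(\zeta-1)/(\zeta+1)$ is imaginary.
Otherwise, $\sigma_{\min}(4F(\zeta))\ge|\zeta-1|-|\zeta+1|\ge2/3$.
Hence \eqref{eq:promise} holds with $\kappa=6/\nu$.

We first work with square-integrable $\mathbb C^n$-valued functions on the unit circle, with the normalized measure.
Let $\mathcal P$ be the space of vector polynomials of degree less than $d$, and define
\begin{equation}
	\mathcal V:=\{F^{-1}\bm q:\bm q\in\mathcal P\},\qquad \dim\mathcal V=D.
\end{equation}
Let $\Pi_\infty$ be the orthogonal projector onto $\mathcal V$, and let $Q_\infty$ be the orthogonal projector onto the Fourier modes $\zeta^j$ with $j<0$.
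For $\bm f=F^{-1}\bm q\in\mathcal V$, we have
\begin{equation}
	FQ_\infty\bm f=\bm q-F(I-Q_\infty)\bm f.
\end{equation}
The left side has no modes above $d-1$, and the right side has no negative modes.
Both sides therefore lie in $\mathcal P$, so $Q_\infty$ maps $\mathcal V$ into itself.
It follows that $\Tr(Q_\infty\Pi_\infty)$ is the trace of the map $\bm q\mapsto FQ_\infty F^{-1}\bm q$ on $\mathcal P$.

Write $F(\zeta)^{-1}=\sum_{j\in\mathbb Z}R_j\zeta^j$.
The diagonal block of this map at the mode $\zeta^j$, $0\le j<d$, is $\sum_{l>j}F_lR_{-l}$.
Summing over $j$ and using the argument principle, we obtain
\begin{equation}
	\Tr(Q_\infty\Pi_\infty)=\sum_{l=1}^dl\,\Tr(F_lR_{-l})
	=\frac1{2\pi\ii}\oint_{|\zeta|=1}\Tr(F'F^{-1})\,\mathrm d\zeta=m.
	\label{eq:index}
\end{equation}
Both projectors in this formula are orthogonal, however non-normal the problem is.

To discretize \eqref{eq:index}, let $N\ge2d$ be a power of 2, and define
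\begin{equation}
	\zeta_k:=e^{2\pi\ii(k+1/2)/N},\qquad
	\bm e_j:=\frac1{\sqrt N}\sum_{k=0}^{N-1}\zeta_k^{\,j}\ket k,\qquad
	M:=\bigoplus_{k=0}^{N-1}F(\zeta_k).
\end{equation}
We have $\bm e_{j+N}=-\bm e_j$, and the vectors $\bm e_j$ with $-N/2\le j<N/2$ form an orthonormal basis.
Up to a phase, $\bm e_j$ is the QFT of $\ket{j\bmod N}$.
Identifying $\bm q\in\mathcal P$ with its coefficient vector in $\mathbb C^D$, we set
\begin{equation}
	E:=[\bm e_0,\dots,\bm e_{d-1}]\otimes I,\qquad Z:=M^{-1}E,\qquad
	Q:=\sum_{j=-N/2}^{-1}\bm e_j\bm e_j^\HH\otimes I.
\end{equation}
For $d=1$, $Z\bm v$ stacks the solutions of $F(\zeta_k)\bm x_k=\bm v$, with the factor $N^{-1/2}$.
The projector $Q$ tests the most significant bit after an inverse QFT.
Because $E$ is an isometry, every singular value $\sigma$ of $Z$ satisfies
\begin{equation}
	1\le\sigma\le\kappa.
	\label{eq:sv}
\end{equation}
Let $\Pi$ be the orthogonal projector onto the range of $Z$.
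Our approximation of $m$ is
\begin{equation}
	\mu:=\Tr(Q\Pi),
\end{equation}
and we measure errors through the angle $\vartheta(t):=\arcsin\sqrt{t/D}$.

We now bound the discretization error.
Bernstein's inequality and the maximum principle, applied to the scalar polynomials $\bm u^\HH F\bm v$, give $\|F'(\zeta)\|\le d\max(1,|\zeta|)^{d-1}$.
Let $\tau:=1/(4d\kappa)$.
For $e^{-\tau}\le|\zeta|\le e^\tau$, integration along a ray yields
\begin{equation}
	\|F(\zeta)-F(\zeta/|\zeta|)\|\le e^{d\tau}-1\le\frac1{2\kappa},
\end{equation}
so $\|F(\zeta)^{-1}\|\le2\kappa$ on this annulus.
On its two boundary circles, the root mean square of $\bm q\in\mathcal P$ is at most $2\|\bm q\|$.
By Cauchy's formula, the coefficients of $\bm f=F^{-1}\bm q=\sum_j\bm f_j\zeta^j$ thus satisfy $\|\bm f_j\|\le4\kappa e^{-\tau|j|}\|\bm q\|$.

Identify $\bm e_j\otimes\bm v$ with the function $\zeta^j\bm v$ for $-N/2\le j<N/2$.
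This embedding is isometric, and it makes $Q$ the restriction of $Q_\infty$.
Since $Z\bm q=\sum_{j\in\mathbb Z}\bm e_j\otimes\bm f_j$, we have
\begin{equation}
	\|Z\bm q-\bm f\|\le2\sum_{|j|\ge N/2}\|\bm f_j\|\le\eta\|\bm q\|,\qquad
	\eta:=128\,d\kappa^2e^{-N/(8d\kappa)}.
\end{equation}
Together with \eqref{eq:sv}, this gives $\|(I-\Pi_\infty)\Pi\|\le\eta$.
Both projectors have rank $D$, so
\begin{equation}
	\|\Pi-\Pi_\infty\|_{\mathrm F}^2=2\|(I-\Pi_\infty)\Pi\|_{\mathrm F}^2\le2D\eta^2.
\end{equation}
The map $X\mapsto(\|(I-Q_\infty)X\|_{\mathrm F},\|Q_\infty X\|_{\mathrm F})$ does not increase distances.
It sends $\Pi$ and $\Pi_\infty$ to the vectors of length $\sqrt D$ with polar angles $\vartheta(\mu)$ and $\vartheta(m)$.
An arc of at most a half circle is at most $\pi/2$ times as long as its chord, so these angles differ by at most $3\eta$.
Therefore, for $T\ge1$,
\begin{equation}
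	|\vartheta(\mu)-\vartheta(m)|\le\frac1{2T}
	\qquad\text{if}\quad N\ge8d\kappa\ln(768\,d\kappa^2T).
	\label{eq:disc}
\end{equation}

In the Hermitian setting, $\mu$ is exactly the trapezoidal count of~\cite{Futamura2021}.
To see this, let $\xi_j:=(\lambda_j-\gamma)/\rho$ for the eigenvalues $\lambda_j$ of $A$.
From $\zeta_k^N=-1$, we have
\begin{equation}
	\frac1{\zeta_k-\xi}=\frac1{1+\xi^N}\sum_{l=1}^N\xi^{l-1}\zeta_k^{-l}.
\end{equation}
The images of orthonormal eigenvectors under $Z$ are orthogonal, and $Q$ retains the terms with $l\le N/2$.
Hence,
\begin{equation}
	\mu=\sum_{j=1}^n\frac{\sum_{l=1}^{N/2}\xi_j^{2l-2}}{\sum_{l=1}^{N}\xi_j^{2l-2}}
	=\sum_{j=1}^n\frac1{1+\xi_j^N}
	=\sum_{j=1}^n\frac1N\sum_{k=0}^{N-1}\frac{\zeta_k}{\zeta_k-\xi_j}.
	\label{eq:herm}
\end{equation}

\section{Quantum Algorithm}
\label{sec:quantum}

We assume access to a block-encoding of $M$ with $a$ ancilla qubits.
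For \eqref{eq:disk} and \eqref{eq:half}, it is a linear combination of unitaries that uses $O(1)$ queries to block-encodings of $A$ and $B$ and $O(\log N)$ gates.
For the gate counts only, we take $n$ and $d$ to be powers of 2.

The ratio $\mu/D$ is the expectation of $Q$ in the state $\Pi/D$, where $\Pi=Z(Z^\HH Z)^{-1}Z^\HH$.
Block-encoding $Z$ and then normalizing its singular values would cost a factor of $\kappa$ at each stage.
We merge the two stages by means of the identity
\begin{equation}
	\int_0^1\frac{s}{(1-p+ps)^2}\,\mathrm dp=1\qquad(s>0).
	\label{eq:feynman}
\end{equation}
Let $P:=EE^\HH$ and $P^\perp:=I-P$.
For $0\le p\le1$, we define
\begin{equation}
	C_p:=\begin{pmatrix}\kappa^{-1}I&-M^\HH\\(I-pP)M&pP\end{pmatrix},\qquad
	W_p:=(1-p)I+\frac p\kappa Z^\HH Z.
\end{equation}

We first bound $C_p^{-1}$.
Suppose that $C_p$ maps $(\bm x,\bm y)$ to $(\bm f,\bm g)$, and let $\bm u:=E^\HH M\bm x$.
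The first block row, and the second block row multiplied by $P^\perp$, give
\begin{equation}
	\bm y=(M^\HH)^{-1}(\kappa^{-1}\bm x-\bm f),\qquad
	\bm x=M^{-1}P^\perp\bm g+Z\bm u.
	\label{eq:elim}
\end{equation}
The second block row multiplied by $E^\HH$ reads $(1-p)\bm u+pE^\HH\bm y=E^\HH\bm g$.
Substituting \eqref{eq:elim}, we find
\begin{equation}
	W_p\bm u=E^\HH\bm g+pZ^\HH(\bm f-\kappa^{-1}M^{-1}P^\perp\bm g).
\end{equation}
With $Y:=(p/\kappa)ZW_p^{-1}Z^\HH$, this becomes
\begin{equation}
	\kappa^{-1}\bm x=(I-Y)\kappa^{-1}M^{-1}P^\perp\bm g+\kappa^{-1}ZW_p^{-1}E^\HH\bm g+Y\bm f.
	\label{eq:x}
\end{equation}
The singular value decomposition of $Z$ shows that $0\preceq Y\preceq I$.
By \eqref{eq:sv}, it also shows that
\begin{equation}
	\|ZW_p^{-1}\|=\max_\sigma\frac{\sigma}{1-p+p\sigma^2/\kappa}
	\le\max_\sigma\max\Bigl(\sigma,\frac\kappa\sigma\Bigr)\le\kappa.
\end{equation}
Subtracting $\bm f$ from \eqref{eq:x} only replaces $Y\bm f$ with $-(I-Y)\bm f$.
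Thus, both $\|\kappa^{-1}\bm x\|$ and $\|\kappa^{-1}\bm x-\bm f\|$ are at most
\begin{equation}
	\|P^\perp\bm g\|+\|P\bm g\|+\|\bm f\|\le\sqrt3\,\|(\bm f,\bm g)\|.
\end{equation}
By \eqref{eq:elim}, $\|\bm x\|$ and $\|\bm y\|$ are each at most $\sqrt3\kappa\|(\bm f,\bm g)\|$.
Therefore, $C_p$ is invertible, and
\begin{equation}
	\|C_p^{-1}\|\le\sqrt6\,\kappa\qquad(0\le p\le1).
	\label{eq:cond}
\end{equation}
For the right-hand side $(\bm0,E\bm v)$, the same formulas give
\begin{equation}
	\bm x=ZW_p^{-1}\bm v,\qquad\|\bm y\|\le\|\bm x\|.
	\label{eq:sol}
\end{equation}

We solve these systems for all parameters and all right-hand sides at once.
Let $J$ be the least power of 2 with $J\ge8\kappa T$, and let $p_i:=i/J$.
Define
\begin{equation}
	C:=\sum_{i=0}^{J-1}\ket i\!\bra i\otimes C_{p_i}\otimes I_D,\qquad
	\bm b:=\frac1{\sqrt{JD}}\sum_{i=0}^{J-1}\sum_{r=0}^{D-1}\ket i\otimes\begin{pmatrix}\bm0\\E\ket r\end{pmatrix}\otimes\ket r,
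\end{equation}
and from now on write $C^{-1}\bm b=(\bm x,\bm y)$.
By \eqref{eq:sol}, $\|\bm y\|\le\|\bm x\|$, and tracing the first and last registers out of $\bm x\bm x^\HH$ leaves
\begin{equation}
	\Sigma:=\frac1{JD}\sum_{i=0}^{J-1}ZW_{p_i}^{-2}Z^\HH.
\end{equation}
On a left singular vector of $Z$, the eigenvalue of $\Sigma$ is $\kappa/D$ times the left Riemann sum of \eqref{eq:feynman} with $s=\sigma^2/\kappa\in[1/\kappa,\kappa]$.
The integrand is monotone, with endpoint values $s$ and $1/s$, so the sum differs from 1 by at most $\kappa/J\le1/(8T)$.
Consequently,
\begin{equation}
	\Bigl(1-\frac1{8T}\Bigr)\frac{\kappa\Pi}D\preceq\Sigma\preceq\Bigl(1+\frac1{8T}\Bigr)\frac{\kappa\Pi}D.
	\label{eq:white}
\end{equation}
The $\bm x$ part of the solution is thus close to a purification of $\Pi/D$, and its norm is close to the known value $\sqrt\kappa$.

Following~\cite{Dalzell2024}, we append one coordinate $\ket\star$ and set
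\begin{equation}
	G:=\frac18\,[\,C,\ -\kappa^{-1/2}\bm b\,].
\end{equation}
The kernel of $G$ is spanned by the unit vector
\begin{equation}
	\ket\psi:=\frac c{\sqrt\kappa}\,(\bm x,\bm y,\sqrt\kappa),\qquad \frac12\le c=\braket{\star|\psi}\le1,
\end{equation}
where the bound on $c$ follows from $\|\bm y\|^2\le\|\bm x\|^2\le9\kappa/8$.
Since $GG^\HH\succeq CC^\HH/64$, the nonzero singular values of $G$ are at least $1/(20\kappa)$ by \eqref{eq:cond}.

On qubits, $\ket\star$ is the state $\ket1\ket{0\cdots0}$, where the first qubit is a flag.
We make $G$ square by letting it act as $I/8$ on the other flagged basis states, which preserves both properties.
Then $8G$ is a sum of seven contractions, built from $\kappa^{-1}I$, $M^\HH$, $M$, $pPM$, $pP$, $\bm b$, and the padding.
The projector $P$ and the state $\bm b$ are obtained from the QFT.
The diagonal matrix $\sum_ip_i\ket i\!\bra i$ is block-encoded exactly by comparing $i$ with a uniform superposition of $J$ integers.
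A linear combination of unitaries~\cite{Gilyen2019} therefore gives a block-encoding $U_G$ of $G$ with $O(1)$ queries and $O(a+\log^2(DNJ))$ gates.

Suppose for now that we can apply $R:=2\ket\psi\!\bra\psi-I$ exactly.
A Hadamard test of $R$ on $\ket\star$ prepares $\ket\psi$ with probability $c^2\ge1/4$ and signals its success.
Let $Q_0$ and $Q_1$ be the projectors that select the $\bm x$ part and apply $I-Q$ and $Q$, respectively, and let $a_h:=\|Q_h\ket\psi\|$.
Then $a_1^2=c^2\Tr(Q\Sigma)/\kappa$, and similarly for $a_0$.
By \eqref{eq:white},
\begin{equation}
	\bigl\|c^{-1}(a_0,a_1)-(\cos\vartheta(\mu),\sin\vartheta(\mu))\bigr\|\le\frac1{8T}.
	\label{eq:amps}
\end{equation}

Amplitude estimation with $L$ grid points uses one copy of $\ket\psi$ and one application of
\begin{equation}
	\sum_{j=0}^{L-1}\ket j\!\bra j\otimes(RV)^j,\qquad V=I-2Q_h.
	\label{eq:powers}
\end{equation}
It returns $\tilde a_h\ge0$ with $|\tilde a_h-a_h|\le\pi/L$ with probability at least $8/\pi^2$~\cite[Theorem~11 and the proof of Theorem~12]{BHMT2002}.
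We take $L$ to be the least power of 2 with $L\ge72T$.
By repeating a constant number of times and taking medians, we obtain both estimates with probability at least $5/6$.
In that event, \eqref{eq:amps} holds for $(\tilde a_0,\tilde a_1)$ with the bound $1/(8T)+2\sqrt2\pi/L\le1/(4T)$.
The polar angle $\tilde\vartheta$ of $(\tilde a_0,\tilde a_1)$ then satisfies
\begin{equation}
	|\tilde\vartheta-\vartheta(\mu)|\le\arcsin\frac1{4T}\le\frac1{2T}.
	\label{eq:angle}
\end{equation}
The algorithm outputs $\tilde m:=D\sin^2\tilde\vartheta$.

It remains to implement \eqref{eq:powers} to a small constant error.
This also covers the Hadamard test, which is the case $L=2$, $V=I$.
Approximating each $R$ by a polynomial filter would cost an extra factor of $\log L$, so we use a transducer.
Transducers for kernel reflections are known (see, e.g.,~\cite{Gao2026}), and their composition and implementation are due to~\cite{BJY2024}.
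We include the arguments for completeness.

Let $\mathcal H$ be the space on which $G$ acts, and let $\mathcal L$ be the larger space on which $U_G$ acts.
With $K:=20\kappa$, let $\Pi_{\mathcal B}$ be the orthogonal projector onto the subspace $\mathcal B:=\{\bm u\oplus\sqrt K\ket0\bm u:\bm u\in\mathcal H\}$ of $\mathcal H\oplus\mathcal L$.
Define
\begin{equation}
	\Pi_G:=U_G^\HH(\ket0\!\bra0\otimes I)U_G,\qquad
	S:=(2\Pi_{\mathcal B}-I)\bigl(I\oplus(I-2\Pi_G)\bigr).
\end{equation}
A flag qubit distinguishes the two summands, and the reflection about $\mathcal B$ acts only on this flag and the ancillas of $U_G$.

If $G\bm w=\bm0$, take $\bm v=\sqrt K\ket0\bm w$.
Then $\Pi_G\bm v=\bm0$ and $\bm w\oplus\bm v\in\mathcal B$, so $S$ fixes $\bm w\oplus\bm v$.
If $\bm w\perp\ker G$, write $\bm w=G^\HH\bm z$ with $\|\bm z\|\le K\|\bm w\|$, and take $\bm v=K^{-1/2}U_G^\HH\ket0\bm z$.
Then $\Pi_G\bm v=\bm v$.
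Moreover, $\bm w\oplus(-\bm v)$ is orthogonal to $\mathcal B$, because $\bm u^\HH\bm w-(G\bm u)^\HH\bm z=0$ for all $\bm u$.
Thus, $S$ maps $\bm w\oplus\bm v$ to $(-\bm w)\oplus\bm v$.
The vectors $\bm v$ in the two cases are orthogonal.
By linearity, every $\bm w\in\mathcal H$ has a catalyst $\bm v$ such that
\begin{equation}
	S(\bm w\oplus\bm v)=R\bm w\oplus\bm v,\qquad\|\bm v\|^2\le K\|\bm w\|^2.
	\label{eq:trans}
\end{equation}

Next, add the register $\ket j$ and a clock $t\in\mathbb Z_L$.
Let $S'$ apply $S(V\oplus I)$ if $t<j$, and then increment $t$ on the summand $\mathcal H$ only.
Fix $j$, and let $\bm w_t:=(RV)^{\min(t,j)}\bm w$.
Let $\bm v_t$ be the catalyst of $V\bm w_t$ if $t<j$, and $\bm0$ otherwise.
By \eqref{eq:trans}, $S'$ maps $\sum_{t=0}^{L-1}\ket t(\bm w_t\oplus\bm v_t)$ to the same vector with $\bm w_0=\bm w$ replaced by $(RV)^j\bm w$.
Let $\mathcal H'$ be the part of the space with $t=0$ and summand $\mathcal H$, and let $\mathcal L'$ be its orthogonal complement.
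Different values of $j$ are orthogonal.
Hence, if \eqref{eq:powers} maps a unit vector $\bm\phi\in\mathcal H'$ to $\bm\phi'$, there is $\bm v'\in\mathcal L'$ with
\begin{equation}
	S'(\bm\phi\oplus\bm v')=\bm\phi'\oplus\bm v',\qquad\|\bm v'\|^2\le L(K+1).
\end{equation}

Finally, take the direct sum of $r$ copies of $\mathcal H'$ and one copy of $\mathcal L'$, indexed by a counter of $O(\log r)$ qubits.
Spread $\bm\phi$ uniformly over the copies, and apply $S'$ to each copy in turn together with $\mathcal L'$.
If $\mathcal L'$ initially held $\bm v'/\sqrt r$, every $\bm\phi/\sqrt r$ would become $\bm\phi'/\sqrt r$, and $\bm v'/\sqrt r$ would be left unchanged.
We start with $\bm0$ in $\mathcal L'$ instead.
By unitarity, undoing the spreading gives $\bm\phi'$ with error at most $2\sqrt{L(K+1)/r}$.

The algorithm applies operators of the form \eqref{eq:powers} a constant number of times.
Thus, $r=O(\kappa T)$ suffices to keep its success probability at least $2/3$.
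We choose $N$ as the least power of 2 allowed by \eqref{eq:disc}, and we combine \eqref{eq:disc} with \eqref{eq:angle}.
Using $\sin^2(\vartheta+\epsilon)-\sin^2\vartheta=\sin\epsilon\,\sin(2\vartheta+\epsilon)$, we arrive at the following result.

\begin{theorem}
\label{thm:upper}
Let $F$ satisfy \eqref{eq:promise}, and let $T\ge1$.
With probability at least $2/3$, the algorithm outputs $\tilde m$ such that $|\vartheta(\tilde m)-\vartheta(m)|\le1/T$, and hence
\begin{equation}
	|\tilde m-m|\le\frac{2\sqrt{m(D-m)}}T+\frac D{T^2}.
	\label{eq:main}
\end{equation}
It uses $O(\kappa T)$ queries, $O(\kappa T(a+\log^2(2D\kappa T)))$ other gates, and $O(a+\log(2D\kappa T))$ qubits.
\end{theorem}

For example, $O(\kappa/\epsilon)$ queries give $m/D$ to within $\epsilon$.
If $m\le\bar m$ for a known $\bar m\ge1$, then $O(\kappa\sqrt{D\bar m})$ queries give $m$ exactly.
A density over intervals, strips, or annuli is obtained by counting at each bin boundary.

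In this section, the bound on $F^{-1}$ was needed only at the points $\zeta_k$, except in the final use of \eqref{eq:disc}.
In the Hermitian setting, it holds at these points with $\kappa=\alpha N/(2\rho)$, because $|\mathrm{Im}\,\zeta_k|\ge2/N$.
Therefore, even without a gap at the endpoints, $O(\alpha NT/\rho)$ queries estimate the count \eqref{eq:herm} of~\cite{Futamura2021}, with $\mu$ in place of $m$ in \eqref{eq:main}.

\section{Query Lower Bounds}
\label{sec:lower}

Let $d=1$, and fix integers $m_0\ge0$ and $k\ge1$ with $m_0+k\le n$.
We consider deciding whether $m\le m_0$ or $m\ge m_0+k$.
Let $\vartheta_0:=\vartheta(m_0)$ and $\vartheta_1:=\vartheta(m_0+k)$.
Since $\sin(\vartheta_0+\vartheta_1)\le2\sin\vartheta_1\cos\vartheta_0$, we have
\begin{equation}
	\vartheta_1-\vartheta_0\ge\frac{\sin^2\vartheta_1-\sin^2\vartheta_0}{\sin(\vartheta_0+\vartheta_1)}\ge\frac1{2T_0},\qquad
	T_0:=\frac{\sqrt{(n-m_0)(m_0+k)}}k.
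\end{equation}
Theorem~\ref{thm:upper} with $T=5T_0$ thus solves this problem with $O(\kappa T_0)$ queries.

For the converse, we combine the adversary argument~\cite{Ambainis2002} for approximate counting~\cite{Nayak1999} with the weak oracles used for search in~\cite{Mande2023,Fitzsimmons2026}.
Let $0<\delta\le1$.
For $X\subseteq\{1,\dots,n\}$, let $s_j=1$ if $j\in X$ and $s_j=-1$ otherwise.
The Hermitian unitary
\begin{equation}
	U_X:=\sum_{j=1}^n\begin{pmatrix}s_j\delta&\sqrt{1-\delta^2}\\\sqrt{1-\delta^2}&-s_j\delta\end{pmatrix}\otimes\ket j\!\bra j
\end{equation}
block-encodes $A=\delta\,\mathrm{diag}(s_1,\dots,s_n)$.
The right half-plane contains $|X|$ eigenvalues, with margin $\nu=\delta$.
For $\delta\le1/2$, the same count is obtained from \eqref{eq:disk} with the interval $(0,1)$ and $\kappa=2/\delta$.

Choose $X\subset X'$ uniformly with $|X|=m_0$ and $|X'|=m_0+k$.
With all measurements deferred, let $\bm\phi_X$ be the state of an algorithm before a query to $U_X$, and let $\bm\phi_{X,j}$ be the component in which index $j$ is queried.
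The query changes $\bm\phi_X^\HH\bm\phi_{X'}$ by at most
\begin{equation}
	2\delta\sum_{j\in X'\setminus X}\|\bm\phi_{X,j}\|\,\|\bm\phi_{X',j}\|.
\end{equation}
Given $X$, an index lies in $X'\setminus X$ with probability at most $k/(n-m_0)$.
Given $X'$, this probability is at most $k/(m_0+k)$.
By the Cauchy--Schwarz inequality, the expected change is at most $2\delta/T_0$.
The overlap starts at 1, and its modulus must end at or below $2\sqrt2/3$ for the algorithm to succeed on both inputs.
Hence, $\Omega(T_0/\delta)$ queries are necessary.

Stability testing is the case $m_0=0$, $k=1$ for the right half-plane, where $T_0=\sqrt n$.
Applying \eqref{eq:half} to $-A$ gives the matching upper bound.
We have proved the following.

\begin{theorem}
\label{thm:lower}
For $d=1$ and $\kappa\ge4$, deciding whether $m\le m_0$ or $m\ge m_0+k$ under \eqref{eq:promise} has query complexity
\begin{equation}
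	\Theta\!\left(\frac{\kappa\sqrt{(n-m_0)(m_0+k)}}k\right),
\end{equation}
and the lower bound holds for real diagonal matrices.
Deciding whether a block-encoded matrix $A$ with $\min_{t\in\mathbb R}\sigma_{\min}(A-\ii tI)\ge\nu$ has all its eigenvalues in the left half-plane has query complexity $\Theta(\sqrt n/\nu)$.
\end{theorem}

The lower bound in the last statement is that of~\cite{Fitzsimmons2026}.
Taking $m_0=\lfloor n/2\rfloor$ also shows that exact counting costs $\Theta(\kappa n)$ queries, and that estimating $m/n$ to within $\epsilon\in[1/n,1/8]$ costs $\Theta(\kappa/\epsilon)$.

Lastly, we show that a better block-encoding of the spectral projector could not have given these bounds.
Suppose that a circuit with $q$ queries block-encodes the projector for the left half-plane, divided by $\beta$, with error at most $1/(4\beta)$.
The cost of a method that uses this circuit as a black box is proportional to $\beta q$~\cite{Fitzsimmons2026}.
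Let $\ell\ge3$, let $\Delta:=\sum_{j=1}^{\ell-1}\ket{j+1}\!\bra j$ act on $\mathbb C^\ell$, and define
\begin{equation}
	A_\pm:=\pm\frac14I+\frac12\Delta,\qquad
	A_\epsilon:=\begin{pmatrix}A_-&O\\\epsilon\ket1\!\bra\ell&A_+\end{pmatrix}.
\end{equation}
The lower-left block $\Xi$ of the projector of $A_\epsilon$ solves $\Xi A_--A_+\Xi=\epsilon\ket1\!\bra\ell$.
Therefore, $\Xi=-\epsilon\int_0^\infty e^{-A_+t}\ket1\!\bra\ell e^{A_-t}\,\mathrm dt$, and
\begin{equation}
	|\Xi_{\ell1}|=\epsilon\int_0^\infty\frac{e^{-t/2}(t/2)^{2\ell-2}}{((\ell-1)!)^2}\,\mathrm dt
	=2\epsilon\binom{2\ell-2}{\ell-1}.
\end{equation}
Choose $\epsilon=\Theta(\sqrt\ell\,4^{-\ell})$ so that this entry has modulus 1.

On the imaginary axis, the Neumann series bounds the resolvents of $A_\pm$ by $2^{\ell+2}$.
The resolvents of $A_0$ and $A_\epsilon$ are then at most $2^{\ell+2}+\epsilon4^{\ell+2}=O(2^\ell)$, so both matrices satisfy the promise for some $\nu=\Theta(2^{-\ell})$.
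Their norms are at most $5/6$, so their standard unitary dilations differ by $O(\epsilon)$.
The two resulting circuits differ by $O(q\epsilon)$, whereas they must differ by at least $1/(2\beta)$.
Consequently, any circuit that is correct on both matrices satisfies
\begin{equation}
	\beta q=\Omega\!\left(\frac{\nu^{-2}}{\sqrt{\log(1/\nu)}}\right).
\end{equation}
In comparison, Theorem~\ref{thm:upper} counts the eigenvalues of any matrix of this size and margin exactly with $O(\nu^{-1}\log(1/\nu))$ queries.

\section{Conclusion}
\label{sec:conclusion}
We determined the quantum query complexity of counting the eigenvalues of a general matrix or pencil in a disk or a half-plane, given a bound on the resolvent.
It equals the complexity of ordinary quantum counting multiplied by $\kappa$, so non-normality has no cost beyond its effect on the resolvent.
The count is the weight of the negative Fourier modes in the maximally mixed state on the span of the quadrature solutions, and this state is obtained from a single linear system of condition number $O(\kappa)$.
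As a special case, the gap between the known bounds for stability testing is closed.
We have not shown that the dependence on the degree $d$ is optimal, nor have we determined how much can be saved by treating many bins of a density together.

\end{document}
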